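\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Top}{\mathit{Top}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\tl}{\mathsf{tl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cp}[1]{\langle #1\rangle_{b\in B}}

\begin{document}

\title{Stream processors and their coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In 2021, Garner proved that the continuous functions
  $A^\N \to B^\N$ form the final $B$-ary comagma in the category of
  $A$-ary magmas, by transporting a final topological comodel along an
  adjunction. We give a short, elementary proof for arbitrary sets $A$
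  and $B$. One well-founded recursion supplies the comagma structure.
  Finality is then read off one output letter at a time: the
  coordinates of a map into this comagma are governed by a recurrence
  $h_0 = \hd$, $h_{n+1} = h_n \circ \tl$, just as for ordinary streams.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The finality of streams is among the easiest facts of coalgebra. If $X$
is a set with maps $\hd \colon X \to D$ and $\tl \colon X \to X$, then a
function $h \colon X \to D^\N$ respects heads and tails exactly when its
coordinates satisfy
\begin{equation}\label{eq:rec}
  h_0 = \hd \qquad\text{and}\qquad h_{n+1} = h_n \circ \tl ,
\end{equation}
and this recurrence has the unique solution $h_n = \hd \circ \tl^n$.

The corresponding story for \emph{stream processors}, by which we mean
continuous functions $A^\N \to B^\N$ between powers of discrete spaces,
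has seemed harder. Ghani, Hancock and Pattinson~\cite{GHP} represented
these functions by the elements of a final coalgebra of programs, but
with many programs to each function. Garner~\cite[Theorem~1.1]{Garner}
then characterised the functions themselves:

\begin{thm}[Garner]\label{thm:intro}
  For all sets $A$ and $B$, the category of $B$-ary comagmas in $A$-ary
  magmas has a final object whose elements are the continuous functions
  $A^\N \to B^\N$.
\end{thm}

Here an \emph{$A$-ary magma} is a set $X$ equipped with a function
$X^A \to X$, and a \emph{$B$-ary comagma} structure on it is a
homomorphism $X \to B \cdot X$ to the coproduct, formed among magmas, of
$B$ copies of $X$. The aim of this paper is to show that the finality in
this theorem also comes down to~\eqref{eq:rec}.

The proof in~\cite[\S5]{Garner} runs as follows. One constructs, by
coequalisers of spaces, a left adjoint to the functor $\Top(A^\N,\thg)$
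from spaces to magmas. One shows that $\Top(A^\N,\thg)$ preserves
coproducts, using a generation lemma and then a four-case induction on
pairs of terms in a free magma. One then lifts the adjunction to
comagmas, and applies its right adjoint to the final topological comagma
$B^\N$. Yoshida~\cite{Yoshida} extends this technique to free algebraic
theories. The case $A = B = \{0,1\}$ occurs earlier in work of
Bergman~\cite{Bergman}, who reaches the continuous self-maps of the
Cantor set through a general construction of final coalgebras as inverse
limits of ``precoalgebras''.

Our proof instead decomposes the magma $E$ of stream processors in two
ways. First, $E$ is a \emph{power} $D^\N$, where $D$ is the magma of
continuous functions $A^\N \to B$. This merely restates the definition of
the product topology, as we record in Section~\ref{sec:magma}. Second,
$E$ is the \emph{copower} $B \cdot E$, which we check in
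Section~\ref{sec:final} by a single recursion. The copower gives $E$ its
comagma structure, and the power turns the condition on a comagma map
$X \to E$ into~\eqref{eq:rec}. No adjunction, topological comagma, free
magma, congruence or limit of approximations is needed, and coproducts
enter only through their universal property.

The ingredients have the following sources. The statement
$E \cong B \cdot E$ is an instance of Garner's result on preservation of
coproducts. The well-foundedness behind our recursion is the Brouwerian
argument of~\cite[Theorem~2.1]{GHP}, which Garner also uses. Replacing a
system that generates output by a deterministic one with compound states
is in the spirit of the determinisation of Jacobs, Silva and
Sokolova~\cite{JSS}; see also~\cite{RJL}. What we contribute is the
reduction of finality to~\eqref{eq:rec}, and the use of the recursion to
obtain both halves of the copower's universal property at once.
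Sections~\ref{sec:magma} and~\ref{sec:final} contain the entire proof and
rely on none of these works. Section~\ref{sec:compare}, which is not
needed for the theorem, relates our formula to the usual way of running a
program on a stream.

\section{Stream processors as a magma}
\label{sec:magma}

In this section, we fix sets $A$ and $B$, recall the notions involved in
the theorem, and name the maps that appear in its proof.

\begin{defi}[Magma, comagma]
  A \emph{magma} is a set $X$ with a function $\xi \colon X^A \to X$, and
  a \emph{homomorphism} is a function commuting with these operations. We
  write $B \cdot X$ for the coproduct of $B$ copies of $X$ in the
  category of magmas, and $\cp{k_b} \colon B \cdot X \to Y$ for the
  homomorphism induced by a family of homomorphisms
  $k_b \colon X \to Y$. A \emph{comagma} is a magma $X$ with a
  homomorphism $c \colon X \to B \cdot X$. A \emph{comagma map}
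  $(X,c) \to (X',c')$ is a homomorphism $h \colon X \to X'$ such that
  $c' \circ h = (B \cdot h) \circ c$.
\end{defi}

Comagmas are the $\mathbb{T}_A$-$\mathbb{T}_B$-bimodels
of~\cite{Garner}. Below, juxtaposition of letters, words and streams
denotes concatenation. For a function $f$ on $A^\N$ and a finite word $w$
over $A$, we define $f_w$ by $f_w(s) = f(ws)$, so that
$(f_w)_a = f_{wa}$.

\begin{defi}[Magma of continuous functions]
  Let $Z$ be a space and $\Top(A^\N,Z)$ the set of continuous functions
  $A^\N \to Z$. Since $A^\N$ is the disjoint union of its open copies
  $aA^\N$, the assignment $f \mapsto (f_a)_{a \in A}$ is a bijection
  $\Top(A^\N,Z) \to \Top(A^\N,Z)^A$. Its inverse, written
  $\mathsf{split}$, makes $\Top(A^\N,Z)$ a magma. We put
  \[
    D = \Top(A^\N,B) \qquad\text{and}\qquad E = \Top(A^\N,B^\N).
  \]
\end{defi}

Thus a function $k$ from $E$ to a magma $(Y,\upsilon)$ is a homomorphism
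just when
\begin{equation}\label{eq:hom}
  k(f) = \upsilon(\lambda a.\, k(f_a)) \qquad\text{for all } f \in E.
\end{equation}
Postcomposition with a continuous map commutes with each
$f \mapsto f_a$, and so is a homomorphism. In particular, for $b \in B$
and $n \in \N$ we have homomorphisms
\begin{align*}
  \out_b &\colon E \to E, & \out_b(f)(s) &= b\,f(s),\\
  \pi_n &\colon E \to D, & \pi_n(f)(s) &= f(s)_n,
\end{align*}
which respectively prefix $b$ to the output and select the $n$th output
letter. A constant function $f$ satisfies
$f = \mathsf{split}(\lambda a.\, f)$, so for any magma $X$ we also have a
homomorphism $\bar b \colon X \to D$ sending every element to the
constant function with value $b$. These maps are related by
\begin{equation}\label{eq:coords}
  \pi_0 \circ \out_b = \bar b \qquad\text{and}\qquad
  \pi_{n+1} \circ \out_b = \pi_n .
\end{equation}

Finally, a function into $B^\N$ is continuous if and only if all its
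coordinates are. The homomorphism
$(\pi_n)_{n \in \N} \colon E \to D^\N$ is therefore bijective; that is,
\emph{the $\pi_n$ exhibit $E$ as the product of $\N$ copies of the magma
$D$}.

\section{Stream processors as a final comagma}
\label{sec:final}

We now prove the theorem. The first step provides the comagma structure.

\begin{prop}\label{prop:copower}
  The homomorphisms $\out_b \colon E \to E$, for $b \in B$, form a
  coproduct cocone. Equivalently,
  $\alpha = \cp{\out_b} \colon B \cdot E \to E$ is invertible.
\end{prop}

\begin{proof}
  If $A$ is empty, then magmas are pointed sets and $E$ is a single
  point; so $E$ is initial and the claim is trivial. Suppose that $A$ is
  non-empty. Call $f \in E$ \emph{ready} if $\pi_0(f)$ is constant. This
  means that $f = \out_b(g)$ for some $b$ and $g$, which are unique since
  $A^\N$ is non-empty.

  Put $f_a \prec f$ whenever $f$ is not ready and $a \in A$. An infinite
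  $\prec$-descending chain starting at $f$ would give a stream
  $s \in A^\N$ such that $f_w$ is not ready for any finite prefix $w$ of
  $s$. But $\pi_0(f)$ is continuous at $s$, hence constant on $wA^\N$ for
  some such $w$, and then $f_w$ is ready. So $\prec$ is well-founded (by
  dependent choice, which is also used in~\cite{Garner}).

  Given homomorphisms $k_b \colon E \to (Y,\upsilon)$, there is therefore
  exactly one \emph{function} $k \colon E \to Y$ such that
  \begin{equation}\label{eq:k}
    k(f) =
    \begin{cases}
      k_b(g) & \text{if } f = \out_b(g),\\
      \upsilon(\lambda a.\, k(f_a)) & \text{if $f$ is not ready.}
    \end{cases}
  \end{equation}
  It satisfies $k \circ \out_b = k_b$ for all $b$. Any homomorphism with
  this property obeys~\eqref{eq:k}, by~\eqref{eq:hom}, and so equals $k$.
  It remains to see that $k$ itself satisfies~\eqref{eq:hom}. If $f$ is
  not ready, this is the second clause of~\eqref{eq:k}. If
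  $f = \out_b(g)$, then $f_a = \out_b(g_a)$ for every $a$, and since
  $k_b$ is a homomorphism,
  \[
    k(f) = k_b(g) = \upsilon(\lambda a.\, k_b(g_a))
         = \upsilon(\lambda a.\, k(f_a)). \qedhere
  \]
\end{proof}

The second step is to equip each comagma with a head and a tail. The head
remembers only the index of each summand of $B \cdot X$, and the tail
forgets only this index.

\begin{defi}[Head and tail]\label{def:hdtl}
  The \emph{head} and \emph{tail} of a comagma $(X,c)$ are the
  homomorphisms
  \[
    \hd = \cp{\bar b} \circ c \colon X \to D
    \qquad\text{and}\qquad
    \tl = \cp{\id_X} \circ c \colon X \to X .
  \]
\end{defi}

With this, we can give the precise form of Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:main}
  For all sets $A$ and $B$, the comagma $(E,\alpha^{-1})$ is final. The
  unique comagma map $h \colon (X,c) \to (E,\alpha^{-1})$ is given by
  \begin{equation}\label{eq:formula}
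    h(x)(s)_n = \hd(\tl^n(x))(s)
    \qquad (x \in X,\ s \in A^\N,\ n \in \N).
  \end{equation}
\end{thm}

\begin{proof}
  A homomorphism $h \colon X \to E$ is a comagma map just when
  $\alpha^{-1} \circ h = (B \cdot h) \circ c$, that is, just when
  \begin{equation}\label{eq:fix}
    h = \cp{\out_b \circ h} \circ c .
  \end{equation}
  Since $E$ is the product $D^\N$, homomorphisms $h \colon X \to E$
  correspond bijectively to sequences of homomorphisms
  $h_n = \pi_n \circ h \colon X \to D$, and~\eqref{eq:fix} may be tested
  on coordinates. By~\eqref{eq:coords}, the coordinates of its right-hand
  side are
  \begin{align*}
    \pi_0 \circ \cp{\out_b \circ h} \circ c
      &= \cp{\bar b} \circ c = \hd,\\
    \pi_{n+1} \circ \cp{\out_b \circ h} \circ c
      &= \cp{h_n} \circ c = h_n \circ \cp{\id_X} \circ c
       = h_n \circ \tl .
  \end{align*}
  So~\eqref{eq:fix} is equivalent to the recurrence~\eqref{eq:rec}. Its
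  only solution is $h_n = \hd \circ \tl^n$, and this is indeed a sequence
  of homomorphisms.
\end{proof}

\begin{rem}
  The structure map $\alpha^{-1}$ is the one specified
  in~\cite[\S5]{Garner}. To see this, let
  $j_b \colon B^\N \to B \cdot B^\N$ be the coproduct injections of
  spaces, let $u \colon B \cdot B^\N \to B^\N$ be the homeomorphism with
  $u(j_b(t)) = bt$, and write $(\thg)_*$ for postcomposition. The
  canonical comparison
  $\kappa = \cp{(j_b)_*} \colon B \cdot E \to \Top(A^\N, B \cdot B^\N)$
  satisfies $u_* \circ \kappa = \alpha$. Hence $\kappa$ is invertible and
  $\alpha^{-1} = \kappa^{-1} \circ (u^{-1})_*$, which is Garner's
  description.
\end{rem}

\begin{rem}
  The unique solvability of~\eqref{eq:fix} did not use
  Proposition~\ref{prop:copower}. In the terminology of~\cite{CUV}, it
  says that $(E,\alpha)$ is a \emph{corecursive algebra} for
  $B \cdot (\thg)$. The proposition serves only to invert $\alpha$, which
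  is the standard way of passing from a corecursive algebra to a final
  coalgebra.
\end{rem}

\section{Comparing coordinates and traces}
\label{sec:compare}

It may be surprising that~\eqref{eq:formula} evaluates every output
letter on the \emph{whole} input $s$, with no record of how much has
already been read. We finish by explaining this, starting with an
example.

\begin{exa}
  Let $A = B$, and let $(X,\xi)$ be the free magma on one generator $x$.
  Define $c$ by $c(x) = \xi'(\lambda a.\, \iota_a(x))$, where $\xi'$ is
  the operation of $B \cdot X$ and the $\iota_a$ are its injections. This
  is the program which reads a letter, writes it, and starts again. We
  find that $\hd(x)(s) = s_0$ and $\tl(x) = \xi(\lambda a.\, x)$. So
  $\tl(x)$ is the program which discards one letter and then behaves as
  $x$. As $\tl$ is a homomorphism,
  $\tl^{n+1}(x) = \xi(\lambda a.\, \tl^n(x))$, whence
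  $\hd(\tl^n(x))(s) = s_n$ by induction, and $h(x)$ is the identity
  function. The reading already performed is thus stored in the state
  $\tl^n(x)$.
\end{exa}

In general, let $T_A(V)$ be the free magma on $V$, whose elements are the
well-founded $A$-branching trees with leaves in $V$. A system of programs
in the sense of~\cite{GHP} is a function
$\gamma \colon P \to T_A(B \times P)$. To run $p \in P$ on $s \in A^\N$,
one follows $s$ through the tree $\gamma(p)$ until reaching a leaf
$(b,p')$, with $s'$ the unread remainder of $s$. The \emph{trace} of $p$
is then determined, letter by letter, by the equations
\begin{equation}\label{eq:trace}
  \mathsf{tr}(p)(s) = b\ \mathsf{tr}(p')(s').
\end{equation}
Since $T_A(B \times P)$ is a copower $B \cdot T_A(P)$, the homomorphic
extension of $\gamma$ makes $T_A(P)$ a comagma. We recover the following
result of~\cite[\S6]{Garner}, and with it the closed
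formula~\eqref{eq:formula} for the trace.

\begin{prop}
  The unique comagma map $h \colon T_A(P) \to E$ sends each $p \in P$ to
  $\mathsf{tr}(p)$.
\end{prop}

\begin{proof}
  Let $m = \cp{\out_b \circ h} \colon T_A(B \times P) \to E$. As $m$ is a
  homomorphism, a tree $t$ with immediate subtrees $t_a$ satisfies
  $m(t)(ar) = m(t_a)(r)$ for all $a \in A$ and $r \in A^\N$. Applying
  this along the path of $s$ through $\gamma(p)$, and
  using~\eqref{eq:fix}, gives
  \[
    h(p)(s) = m(\gamma(p))(s) = m(b,p')(s') = b\ h(p')(s').
  \]
  So the restriction of $h$ to $P$ satisfies~\eqref{eq:trace}.
\end{proof}

\end{document}
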